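# Linearization without rigidity assumptions, and nonlinear curvature bounds, in incompatible elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman and Maor derived a linear limit of weakly incompatible elasticity in a closed Riemannian manifold. Their compactness theorem assumes a rigidity estimate that is false in general. We prove a substitute that holds for every closed ambient manifold and every Lipschitz body, and deduce compactness and convergence of minima with no rigidity hypothesis. We also characterize when the usual estimate holds, and prove it for analytic and for generic metrics. Finally, for Euclidean and spherical targets, we prove that the nonlinear infimal energy is comparable to the squared $H^{-2}$ norm of the curvature discrepancy, uniformly on $W^{2,q}$-bounded sets of metrics.

## 1. Introduction

### Setting

Let $(N,g_0)$ and $(S,s)$ be closed, connected, oriented, smooth Riemannian manifolds of dimension $n\ge2$. We embed $S$ isometrically in $\mathbb R^D$ and subtract maps into $S$ as $\mathbb R^D$-valued maps. The body is a connected Lipschitz domain $M\subset N$, possibly $M=N$.

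For open $U\subset N$, let $\mathcal I(U)$ be the set of orientation-preserving isometric immersions $U\to S$. We assume $\mathcal I(M)\neq\emptyset$. This is automatic in the setting of [KM], where $(N,g_0)=(S,s)$. Let $\mathcal K$ be the space of Killing fields of $(M,g_0)$, and let
$$M_\delta=\{x\in M:\operatorname{dist}(x,N\setminus M)>\delta\}.$$
For $1<p<\infty$, $f\in W^{1,p}(M;S)$ and a metric $g$ on $M$, put
$$\eta^g_f=\operatorname{dist}(df,SO(g,f^*s)),\quad \eta_f=\eta_f^{g_0},\quad e_p(f)=\|\eta_f\|_{L^p(M)},\quad \rho(f)=\min_{\Psi\in\mathcal I(M)}\|f-\Psi\|_{L^1(M)}.$$

As in [KM], let $g_\varepsilon\to g_0$ uniformly, with $(g_\varepsilon-g_0)/\varepsilon\to h$ in $L^2$, and set
$$E_\varepsilon(f)=\frac1{\varepsilon^2}\int_M(\eta_f^{g_\varepsilon})^2\,d\mathrm{Vol}_{g_\varepsilon},\qquad E_0(u)=\frac14\int_M|\mathcal L_ug_0-h|^2\,d\mathrm{Vol}_{g_0},$$
where $u$ is a $W^{1,2}$ vector field. The Riemannian analogue of the Friesecke–James–Müller estimate [FJM] is
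$$\min_{\Psi\in\mathcal I(M)}\|f-\Psi\|_{W^{1,p}(M)}\le C\,e_p(f)\qquad\text{for all }f\in W^{1,p}(M;S).\tag{R}$$
The space $S$ has the *quantitative rigidity property* of [KM] if (R) holds for $p=2$ and every $M\subset S$, with $\Psi$ a global isometry of $S$.

### Previous results

* Kupferman and Maor [KM, Theorem 1.1] proved that $E_\varepsilon$ $\Gamma$-converges to $E_0$. They proved compactness assuming the quantitative rigidity property. They verified this property for round spheres, and conjectured it for symmetric spaces and for generic metrics.
* Conti, Dolzmann and Müller [CDM24] proved (R) for $M=N=S$.
* For Lipschitz subdomains, the same authors [CDM26] proved that $f$ lies within $Ce_p(f)$ of a map with a universal $W^{2,m}$ bound. They showed by an example that (R) fails in general, and left rigidity under additional assumptions to future work.
* Lewicka and Mahadevan [LM] conjectured that, for a Euclidean target, the infimal energy is comparable to the squared $H^{-2}$ norm of the curvature. Part 3 of [KM, Theorem 1.1] proves this for the linearized energy $E_0$. See [KMP, §1.5] for a recent discussion of the nonlinear problem.

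### New results

**Theorem A (rigidity outside a boundary layer).** There is $C$ such that for every $f\in W^{1,p}(M;S)$, with $\delta=C\rho(f)$, some $\Phi\in\mathcal I(M_\delta)$ satisfies
$$\|f-\Phi\|_{W^{1,p}(M_\delta)}\le C\,e_p(f).$$

By [KMS], $\rho(f)\to0$ as $e_p(f)\to0$. So the layer shrinks to nothing while the constant stays fixed. Its width has the optimal order (Section 5).

We write $f_\varepsilon\to(\Psi,u)$, for $\Psi\in\mathcal I(M)$ and a $W^{1,2}$ vector field $u$ on $M$, if there are $\delta_\varepsilon\to0$ and $\Phi_\varepsilon\in\mathcal I(M_{\delta_\varepsilon})$ such that $\Phi_\varepsilon\to\Psi$ locally uniformly and, in $L^2(M)$,
$$1_{M_{\delta_\varepsilon}}\frac{f_\varepsilon-\Phi_\varepsilon}{\varepsilon}\to d\Psi(u),\qquad 1_{M_{\delta_\varepsilon}}\frac{df_\varepsilon-d\Phi_\varepsilon}{\varepsilon}\rightharpoonup d\big(d\Psi(u)\big).$$
If $\delta_\varepsilon=0$ and the $\Phi_\varepsilon$ are global isometries, $u$ is the limit displacement of [KM].

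**Theorem B (unconditional linearization).** For all $N,S,M$ as above:

1. Every sequence with $\sup E_\varepsilon(f_\varepsilon)<\infty$ has a subsequence converging to some $(\Psi,u)$. The limit of a convergent sequence is unique up to adding an element of $\mathcal K$ to $u$.
2. $E_\varepsilon$ $\Gamma$-converges to $E_0$ with respect to this convergence.
3. $\inf E_\varepsilon\to\min E_0$, and almost minimizers subconverge to minimizers of $E_0$.

Call $M$ *unobstructed* if, for all $\Psi\in\mathcal I(M)$ and $X\in\mathcal K$,
$$\operatorname{dist}_{L^1}\big(\Psi+t\,d\Psi(X),\mathcal I(M)\big)=o(t)\qquad(t\to0).$$

**Theorem C (when the layer can be dropped).** The following are equivalent:

1. $M$ is unobstructed.
2. (R) holds for every $p\in(1,\infty)$.
3. (R) holds for some $p\in(1,\infty)$.
4. In Theorem B(1) one can always take $\delta_\varepsilon=0$.

**Corollary D.**

1. If $N$ and $S$ are real analytic Riemannian manifolds, (R) holds for every $M$.
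2. $S$ has the quantitative rigidity property if and only if every orientation-preserving isometric immersion of a connected open subset of $S$ into $S$ extends to an isometry of $S$.
3. The property holds for simply connected analytic $S$, in particular for compact simply connected symmetric spaces. On every $S$ it holds for a residual set of smooth metrics. It fails for flat tori.

This proves the conjecture of [KM] for generic metrics. It also proves the conjecture for compact symmetric spaces that are simply connected, and shows that this assumption cannot simply be omitted. In the positive cases the compactness statement of [KM] holds exactly as formulated there.

For the last theorem, let $S_0=\mathbb R^n$ and let $S_1$ be the unit sphere. For $\kappa\in\{0,1\}$ and a metric $g$ on $\Omega\subset\mathbb R^n$, put
$$m_\kappa(g)^2=\inf_{f\in W^{1,2}(\Omega;S_\kappa)}\int_\Omega(\eta_f^g)^2\,d\mathrm{Vol}_g,\qquad \mathcal R_\kappa(g)_{ijkl}=R_{ijkl}-\kappa(g_{ik}g_{jl}-g_{il}g_{jk}).$$
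Here $H^{-j}=(H^j_0)^*$, and norms of tensors are taken in Cartesian components.

**Theorem E (nonlinear energy and curvature).** Let $\Omega$ be a bounded, simply connected Lipschitz domain, $q>n+\kappa$ and $\Lambda\ge1$. There is $C=C(\Omega,q,\Lambda)$ such that
$$C^{-1}\|\mathcal R_\kappa(g)\|_{H^{-2}(\Omega)}\le m_\kappa(g)\le C\|\mathcal R_\kappa(g)\|_{H^{-2}(\Omega)}$$
whenever $g\ge\Lambda^{-1}I$ and $\|g\|_{W^{2,q}}\le\Lambda$. For $\kappa=0$, the left inequality is false if $W^{2,q}$ is replaced by $C^{1,\alpha}$, for any $\alpha<1$.

Thus the Lewicka–Mahadevan equivalence holds under a bound on two derivatives of the metric, with no smallness assumption. It cannot hold with a constant depending only on $\Omega$. Our constants come from compactness arguments and are not explicit.

## 2. Tools

We use four known results.

**(T1)** [FJM, CS; see also EPT, §2]. On a bounded Lipschitz domain $V\subset\mathbb R^n$,
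$$\min_{R\in SO(n)}\|DF-R\|_p\le C\|\operatorname{dist}(DF,SO(n))\|_p .$$
The constant is invariant under translations and dilations, and is uniform over uniformly bi-Lipschitz equivalent domains.

**(T2)** [CDM14, Theorem 1.1]. On such a $V$, if $\operatorname{dist}(DF,SO(n))\le a+b$ with $a,b\ge0$, then $DF=R+F'+F''$ with constant $R\in SO(n)$, $\|F'\|_2\le C\|a\|_2$ and $\|F''\|_4\le C\|b\|_4$.

**(T3)** [KMS, Theorem 1.4]. If $e_p(f_k)\to0$ on a compact manifold with smooth boundary, a subsequence converges in $W^{1,p}$ to a smooth orientation-preserving isometric immersion. Applying this on countably many closed balls in $M$, and using that $S$ is bounded, we see that $e_p(f_k)\to0$ implies $\rho(f_k)\to0$.

**(T4)** [CM, §3]. Let $V$ be bounded and star-shaped with respect to a ball that supports a smooth $\zeta$ with $\int\zeta=1$. There are operators $\mathcal P_\ell$ from $\ell$-forms to $(\ell-1)$-forms, bounded $W^{j,r}(V)\to W^{j+1,r}(V)$ for all $j\in\mathbb Z$ and $1<r<\infty$, such that
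$$\mathcal P_1d\xi=\xi-\textstyle\int\zeta\xi,\qquad d\mathcal P_1\alpha+\mathcal P_2d\alpha=\alpha .$$

**Boxes and patches.** Near a boundary point, choose a chart in which $M=\{x_n>\gamma(x')\}$, with $\gamma(0)=0$ and $\operatorname{Lip}\gamma\le L$. Since $C^1$ diffeomorphisms preserve Lipschitz domains [HMT], we may assume $g_0(0)=I$. For small $r$, call
$$Q=\{|x'|<r,\ |x_n|<(4L+2)r\}$$
a *box*, and $V=Q\cap M$ a *patch*. The patch is star-shaped with respect to the ball of radius $r/2$ about $(4L+1)re_n$. The sets $r^{-1}V$ are uniformly bi-Lipschitz equivalent to a cylinder. At an interior point, take $Q=V\Subset M$ to be a coordinate ball of radius $r$, again with $g_0(0)=I$.

**Isometric immersions and Killing fields.** For small $v$, an isometric immersion satisfies
$$\Phi(\exp_xv)=\exp_{\Phi(x)}(d\Phi_xv).\tag{1}$$
Hence its derivatives of each order are bounded independently of $\Phi$ and of its domain. In particular, $\mathcal I(M)$ is compact in $C^\infty_{\rm loc}$ and in $W^{1,p}$.

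A $W^{1,p}$ field with $\operatorname{sym}\nabla X=0$ is smooth by elliptic regularity. For a Killing field, $(X,\nabla X)$ solves a linear ODE with bounded coefficients along each unit-speed curve. Since $M$ has finite intrinsic diameter, $X$ and $\nabla X$ are bounded on $M$ and are determined by their values at one point. So $\mathcal K$ is finite-dimensional.

## 3. Three lemmas

Write $g=g_0(G\cdot,G\cdot)$ with $G$ positive and $g_0$-symmetric. Then $\eta_f^g=\operatorname{dist}(df\,G^{-1},SO(g_0,f^*s))$. Below, $G^{-1}$ is uniformly bounded, and $SO$ means $SO(T_xN,g_0)$.

**Lemma 1.** Let $\Phi\in\mathcal I(U)$ and $f\in W^{1,p}(U;S)$. Put $w=f-\Phi$, $A=d\Phi$ and $u=A^Tw$. Then, almost everywhere,
$$|w-Au|\le C|w|^2,\qquad |A^Tdw-\nabla u|\le C|w|^2,\tag{2}$$
$$\operatorname{dist}\big((I+\nabla u)G^{-1},SO\big)\le\eta_f^g+C|w|^2,\tag{3}$$
$$|dw|\le|\nabla u|+\eta_f+C|w|.\tag{4}$$

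*Proof.* Let $P_y$ be the orthogonal projection onto $T_yS$. For $y,z\in S$,
$$|P_z-P_y|\le C|z-y|,\qquad |(I-P_y)(z-y)|\le C|z-y|^2 .$$
Since $AA^T=P_\Phi$, the first inequality in (2) follows. Next, $\nabla u=A^Tdw+(\nabla A)^Tw$. The tensor $\nabla A$ is the pullback by $\Phi$ of the second fundamental form of $S$, so it is bounded and normal-valued. This gives the second inequality.

Let $R:T_xN\to T_{f(x)}S$ be an orientation-preserving linear isometry, and put $Z=(I-P_\Phi)R$. Then $|Z|\le C|w|$ and
$$(A^TR)^T(A^TR)=I-Z^TZ .$$
For small $|w|$ we have $\det A^TR>0$. Hence $\operatorname{dist}(A^TR,SO)\le C|w|^2$, and this is trivial when $|w|$ is not small. Since $A^Tdf=I+A^Tdw$, choosing $R$ closest to $df\,G^{-1}$ proves (3).

Finally, $dw=AA^Tdw+(I-P_\Phi)df$, and $|w|$ is bounded. Choosing $R$ closest to $df$ proves (4). ∎

**Lemma 2.** There are constants $\delta_0,c_1,C_1,C>0$ and open sets $U_\delta$, $0\le\delta\le\delta_0$, with
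$$M_{C_1\delta}\subset U_\delta\subset M_{c_1\delta},$$
such that all $\Phi\in\mathcal I(U_\delta)$ and $f\in W^{1,p}(U_\delta;S)$ satisfy
$$\|f-\Phi\|_{W^{1,p}(U_\delta)}\le C\big(\|\eta_f\|_{L^p(U_\delta)}+\|f-\Phi\|_{L^p(U_\delta)}\big).\tag{5}$$
Each $U_\delta$ is obtained by translating, in coordinates, the patches of a fixed finite cover of $M$. In particular $U_0=M$.

*Proof.* Fix a point of $\overline M$ and a patch $V$ of size $r$ there. For $0\le\delta\le r$, let $V^\delta=V+\delta e_n$ for a boundary patch, and $V^\delta=V$ otherwise.

Let $u$ be a $W^{1,p}$ vector field on $V^\delta$, with coordinate derivative $Du$. Apply (T1) to $x+u(x)$, obtaining a rotation $R$. Take $\zeta\in C_c^\infty(V^\delta)$ with $\int\zeta=1$ and $|\zeta|+r|D\zeta|\le Cr^{-n}$. The identity
$$R-I=\int\zeta\,(R-I-Du)-\int u\otimes D\zeta$$
and Hölder's inequality give, on $V^\delta$,
$$\|Du\|_p\le C\big(\|\operatorname{dist}(I+Du,SO(n))\|_p+r^{-1}\|u\|_p\big).$$

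Let $a=g_0^{1/2}$ in the chart, so that $a=I+O(r)$. In the corresponding orthonormal frame, $\nabla u$ has matrix $a\,Du\,a^{-1}+O(|u|)$. Therefore
$$\operatorname{dist}(I+Du,SO(n))\le\operatorname{dist}(I+\nabla u,SO)+Cr|Du|+C|u|.$$
The constants in these two inequalities are independent of $r$ and $\delta$. Fix $r$ so small that the term $Cr|Du|$ can be absorbed. Then, uniformly in $\delta$,
$$\|\nabla u\|_{L^p(V^\delta)}\le C\big(\|\operatorname{dist}(I+\nabla u,SO)\|_{L^p(V^\delta)}+\|u\|_{L^p(V^\delta)}\big).$$
With Lemma 1 this proves (5) on $V^\delta$.

Cover $\overline M$ by finitely many such boxes, put $U_\delta=\bigcup_iV_i^\delta$, and sum. The inclusions hold because, near a boundary patch, the distance to $N\setminus M$ is comparable to $x_n-\gamma(x')$. ∎

**Lemma 3.** Let $\delta_k\to0$, $0<t_k\to0$, $U_k=U_{\delta_k}$ and $\Phi_k\in\mathcal I(U_k)$. Suppose $w_k=f_k-\Phi_k$ satisfies $\|w_k\|_{W^{1,p}(U_k)}\le Ct_k$. Along a subsequence, $\Phi_k\to\Psi\in\mathcal I(M)$ in $C^\infty_{\rm loc}$, and there is a $W^{1,p}$ vector field $u$ on $M$ with
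$$1_{U_k}w_k/t_k\to d\Psi(u),\qquad 1_{U_k}dw_k/t_k\rightharpoonup d(d\Psi(u))\qquad\text{in }L^p(M).$$
If metrics $g_k$ satisfy $G_k\to I$ uniformly and $(G_k-I)/t_k\to H$ in $L^p$, then along this subsequence
$$\|\operatorname{sym}\nabla u-H\|_{L^p(M)}\le\liminf_k t_k^{-1}\|\eta_{f_k}^{g_k}\|_{L^p(U_k)}.\tag{6}$$

*Proof.* The convergence of $\Phi_k$ follows from (1). The Sobolev embedding on the translated patches bounds $1_{U_k}w_k/t_k$ in $L^{p_1}$ for some $p_1>p$. With Rellich's theorem on interior subdomains, this gives strong convergence in $L^p(M)$ to some $v\in W^{1,p}(M;\mathbb R^D)$, and weak convergence of the derivatives.

The functions $1_{U_k}w_k$ are uniformly bounded and tend to zero in $L^p$, hence in every $L^r$ with $r<\infty$. By Hölder's inequality,
$$1_{U_k}|w_k|^2/t_k\to0\quad\text{in }L^p.\tag{7}$$
By (2), $v=d\Psi(u)$ with $u=d\Psi^Tv$, and the fields $u_k=d\Phi_k^Tw_k$ satisfy $1_{U_k}\nabla u_k/t_k\rightharpoonup\nabla u$. Thus
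$$B_k:=1_{U_k}\frac{(I+\nabla u_k)G_k^{-1}-I}{t_k}\rightharpoonup\nabla u-H .$$

We finish with the usual cut-off argument [FJM, DNP]. Let $\chi_k$ be the indicator of $U_k\cap\{|B_k|\le t_k^{-1/2}\}$. Then $\chi_k\to1$ in measure, so $\chi_kB_k\rightharpoonup\nabla u-H$. Every matrix $Z$ satisfies
$$|\operatorname{sym}Z|\le\operatorname{dist}(I+Z,SO(n))+C\min(|Z|,|Z|^2).\tag{8}$$
Together with (3), this gives on $U_k$
$$\chi_k|\operatorname{sym}B_k|\le t_k^{-1}\big(\eta_{f_k}^{g_k}+C|w_k|^2\big)+Ct_k^{1/2}|B_k|.$$
Now (7) and weak lower semicontinuity of the norm give (6). ∎

## 4. Proofs of Theorems A and B

### Proof of Theorem A

As in [CDM24], we remove the Killing component of the displacement. Here the flow of a Killing field can leave $M$, which is what produces the layer.

Fix a ball $B\Subset M$ and give $\mathcal K$ the $L^2(B)$ norm $|\cdot|$. For $\Psi\in\mathcal I(M)$, let $\Pi_\Psi w\in\mathcal K$ be the $L^2(B)$-orthogonal projection of $d\Psi^Tw$. Then
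$$|\Pi_\Psi w|\le C\|w\|_{L^1(B)},\qquad \Pi_\Psi(d\Psi(X))=X\quad(X\in\mathcal K).$$
Let $\Psi_X$ be the composition of $\Psi$ with the time-one flow of $X$. It belongs to $\mathcal I(M_{\|X\|_\infty})$. For small $X$, uniformly in $\Psi$,
$$\Psi_X=\Psi+d\Psi(X)+O(|X|^2)\quad\text{on }B.$$

Suppose $\rho(f)$ is small, and choose $\Psi$ attaining it. The continuous map
$$X\mapsto X+\Pi_\Psi(f-\Psi_X)=\Pi_\Psi(f-\Psi)+O(|X|^2)$$
sends the closed ball of radius $2|\Pi_\Psi(f-\Psi)|$ into itself. By Brouwer's theorem there is $X$ with $|X|\le C\rho(f)$ such that $\Phi:=\Psi_X$ satisfies
$$\Pi_\Psi(f-\Phi)=0.\tag{9}$$
The map $\Phi$ is defined on $U_\delta$ for $\delta=C_2\rho(f)$, with $C_2$ a fixed constant.

We claim that there are $\rho_0>0$ and $C$ such that $\|f-\Phi\|_{W^{1,p}(U_\delta)}\le Ce_p(f)$ whenever $\rho(f)\le\rho_0$. Otherwise there are $f_k$ with $\rho(f_k)\to0$, and corresponding $\Psi_k,X_k,\Phi_k,U_k$, such that
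$$t_k:=\|f_k-\Phi_k\|_{W^{1,p}(U_k)}>k\,e_p(f_k).$$
By (5), for large $k$,
$$t_k\le C\|f_k-\Phi_k\|_{L^p(U_k)}.\tag{10}$$
The right side tends to zero, because $\rho(f_k)\to0$, $S$ is bounded, and $|\Phi_k-\Psi_k|\le\|X_k\|_\infty\to0$.

Apply Lemma 3 with $g_k=g_0$. The limit $u$ is nonzero by (10), and lies in $\mathcal K$ by (6). The maps $\Psi_k$ converge smoothly on $B$ to the same limit as $\Phi_k$. Dividing (9) by $t_k$ and passing to the limit therefore gives $u=0$. This contradiction proves the claim.

Since $M_{C_1\delta}\subset U_\delta$, the theorem follows when $\rho(f)\le\rho_0$. If $\rho(f)>\rho_0$, then $e_p(f)\ge c>0$ by (T3). In that case (5) on $U_0=M$ gives the estimate for any $\Phi\in\mathcal I(M)$. ∎

### Proof of Theorem B

We have $G_\varepsilon\to I$ uniformly and $(G_\varepsilon-I)/\varepsilon\to H$ in $L^2$, where $h=2g_0(H\cdot,\cdot)$. Thus $E_0(u)=\|\operatorname{sym}\nabla u-H\|_2^2$.

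*Compactness.* Pointwise, $\eta_f\le C\eta_f^{g_\varepsilon}+|G_\varepsilon-I|$. So bounded energy implies $e_2(f_\varepsilon)\le C\varepsilon$, and $\rho(f_\varepsilon)\to0$ by (T3). Apply Theorem A and then Lemma 3 with $t=\varepsilon$. The inclusions of Lemma 2 let us pass between the sets $M_\delta$ and $U_\delta$ by enlarging $\delta$ by a constant factor.

*Uniqueness.* The map $\Psi$ is the $L^2$ limit of $f_\varepsilon$. Suppose $\Phi_\varepsilon$ and $\Phi'_\varepsilon$ give the limits $u$ and $u'$. Apply (6) to $\Phi_\varepsilon'-\Phi_\varepsilon$ with $g_k=g_0$. Since $\eta_{\Phi'_\varepsilon}=0$, we get $u-u'\in\mathcal K$.

*Lower bound.* Pass to a subsequence realizing $\liminf E_\varepsilon(f_\varepsilon)$. Then use (6) and the uniform convergence of the volume forms.

*Recovery sequence.* Let $\pi$ be the nearest-point projection onto $S$. For $\Psi\in\mathcal I(M)$ and a smooth field $u$ with $u$ and $\nabla u$ bounded, define
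$$F_t=\pi(\Psi+t\,d\Psi(u)).$$
For small $t$ this map preserves orientation, and Taylor expansion gives
$$F_t=\Psi+t\,d\Psi(u)+O(t^2)\ \text{ in }W^{1,\infty},\qquad F_t^*s=g_0+t\mathcal L_ug_0+O(t^2).\tag{11}$$
By polar decomposition,
$$\eta_{F_\varepsilon}^{g_\varepsilon}=|\varepsilon\operatorname{sym}\nabla u-(G_\varepsilon-I)|+O(\varepsilon^2+|G_\varepsilon-I|^2).$$
The error is $o(\varepsilon)$ in $L^2$. Hence $E_\varepsilon(F_\varepsilon)\to E_0(u)$, and $(F_\varepsilon-\Psi)/\varepsilon\to d\Psi(u)$ strongly in $W^{1,2}(M)$. Such fields are dense in $W^{1,2}$, and $E_0$ is continuous there, so a diagonal argument treats general $u$.

*Minima.* The recovery sequences give $\limsup\inf E_\varepsilon\le\inf E_0$. Compactness and the lower bound, applied to almost minimizers, now give assertion 3. ∎

## 5. Rigidity up to the boundary

### Proof of Theorem C

*(1)⇒(2).* Given $f$, let $\Psi$ minimize $\|f-\Psi\|_{L^2(M)}$ over $\mathcal I(M)$. For $X\in\mathcal K$ there are maps
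$$\Psi+t\,d\Psi(X)+r_t\in\mathcal I(M),\qquad \|r_t\|_1=o(t).$$
The $r_t$ are uniformly bounded, so also $\|r_t\|_2^2=o(t)$. Since $f-\Psi$ is bounded, the first variation gives
$$\int_M\langle f-\Psi,d\Psi(X)\rangle=0\qquad\text{for all }X\in\mathcal K.\tag{12}$$

If (R) fails, there are $f_k$, with minimizers $\Psi_k$, such that $t_k:=\|f_k-\Psi_k\|_{W^{1,p}(M)}>k\,e_p(f_k)$. By (5), $t_k\le C\|f_k-\Psi_k\|_p\le C$ for large $k$. Hence $e_p(f_k)\to0$, and (T3) then gives $t_k\to0$. Lemma 3 with $\delta_k=0$ yields a nonzero $u\in\mathcal K$. By (12), $u$ is orthogonal to $\mathcal K$, a contradiction.

*(2)⇒(3)* is trivial. *(2)⇒(4)* follows by using (R) in place of Theorem A in the compactness proof.

*(3)⇒(1) and (4)⇒(1).* Take $u=X\in\mathcal K$ in (11), so that $\|\eta_{F_t}\|_\infty=O(t^2)$. Under (3), $\rho(F_t)=O(t^2)$. Under (4), take $g_\varepsilon=g_0$ and $\varepsilon=t^2$. Then every sequence $t\to0$ has a subsequence on which $\rho(F_t)=O(t^2)$. In both cases $\rho(F_t)=o(t)$, and (11) shows that $M$ is unobstructed. ∎

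### Proof of Corollary D

We use two classical extension theorems. Let $Q$ be a simply connected analytic Riemannian manifold and $V\subset Q$ a connected open set. Killing fields on $V$ extend to $Q$ [No]. Isometric immersions of $V$ into a complete analytic manifold of the same dimension extend to $Q$ [KN, Ch. VI, §6]. These extensions are analytic.

*Part 1.* Fix $\Psi\in\mathcal I(M)$ and $X\in\mathcal K$. Cover $\overline M$ by finitely many open sets $Q_i'\Subset Q_i$, where the $Q_i$ are boxes. Extend $\Psi$ and $X$ from the patch $Q_i\cap M$ to $\Psi_i$ and $X_i$ on $Q_i$.

For $|t|<t_0$, the composition of $\Psi_i$ with the time-$t$ flow of $X_i$ is an isometric immersion $\Psi_i^t$ of $Q_i'$. If $x\in Q_i'\cap Q_j'\cap M$, the analytic curves $t\mapsto\Psi_i^t(x)$ and $t\mapsto\Psi_j^t(x)$ agree near $t=0$. Hence they agree for all $|t|<t_0$. The maps therefore glue to $\Psi^t\in\mathcal I(M)$ with $\Psi^t=\Psi+t\,d\Psi(X)+O(t^2)$. So $M$ is unobstructed.

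*Part 2.* Suppose $S$ has the quantitative rigidity property. Apply it to the restriction of an isometric immersion to a small ball. The immersion then agrees with a global isometry on that ball, and by (1) on its whole connected domain.

Conversely, assume the extension property. Then $\mathcal I(M)$ consists of restrictions of global isometries. Fix $x_0\in M$, $\Psi\in\mathcal I(M)$ and $X\in\mathcal K$. For small $t$, let $\Psi^t$ be the global isometry that agrees with $\Psi_{tX}$ on the component of $M_{\|tX\|_\infty}$ containing $x_0$. For global isometries, (1) holds for all $v$. Applied at $x_0$, it gives $|\Psi^t-\Psi^0|\le C|t|$ on $S$.

Each $x\in M$ lies in that component for small $t$, so $(\Psi^t-\Psi)/t\to d\Psi(X)$ pointwise on $M$. By dominated convergence $M$ is unobstructed, and Theorem C applies.

*Part 3.* If $S$ is simply connected and analytic, the extension theorem gives a local isometry $S\to S$. It is a covering map, hence an isometry. On a flat torus, a small nontrivial rotation of a small ball does not extend.

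It remains to show that a generic metric has no local isometries other than inclusions. This is known (compare [Su]), and we include the argument. The $k$-jets of metrics at a point have dimension $a_k=\frac{n(n+1)}2\binom{n+k}n$. The $(k+1)$-jets of diffeomorphisms with given source and target have dimension $b_k<n\binom{n+k+1}n$. Since $n\ge2$, we can fix $k$ with $a_k-b_k>2n$.

Consider the pairs of $k$-jets of metrics, at distinct points, that are related by a jet of a diffeomorphism. In charts they form a semialgebraic set of codimension at least $a_k-b_k$, hence a finite union of submanifolds of codimension greater than $2n$. By multijet transversality [GG, Theorem II.4.13], a residual set of metrics avoids it. A local isometry of such a metric fixes every point of its domain. ∎

### The width of the layer is optimal

We use the construction of [CDM26, §1]. Let $N=S$ contain a coordinate ball $B_{3/2}$ with metric $e^{2\lambda(|x|)}|dx|^2$, where $\lambda(r)=0$ for $r\le1$ and $\lambda(r)=e^{-1/(r-1)}$ for $r>1$. On $1<|x|<3/2$ we have $\lambda',\lambda''>0$, so the scalar curvature is negative there.

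Let $M=B_1$ and $f_t(x)=x+te_1$. Then $e_p(f_t)\le Ce^{-1/t}$ and $\rho(f_t)\le Ct$.

Suppose $\delta\le1/2$ and $\Phi\in\mathcal I(M_\delta)$ satisfies $\|f_t-\Phi\|_{L^p(M_\delta)}=o(t)$. The image of $\Phi$ is connected, flat, and meets $B_{3/2}$, so it lies in $\overline{B_1}$. Thus $\Phi$ is a Euclidean motion with $|\Phi(0)|\le\delta$. Averaging over $M_\delta$ gives $\Phi(0)=te_1+o(t)$. Hence $\delta\ge t-o(t)\ge c\rho(f_t)$.

## 6. Proof of Theorem E

We use throughout that, for $q>n$, multiplication by a $W^{1,q}$ function is bounded on $H^1_0$ and $H^{-1}$, and multiplication by a $W^{2,q}$ function is bounded on $H^2_0$ and $H^{-2}$. This follows from the Hölder and Sobolev inequalities and duality.

Fix $\zeta\in C_c^\infty(\Omega)$ with $\int\zeta=1$, and write $\langle\xi\rangle=\int\zeta\xi$.

**Lemma 4.** There is a linear operator $T$ from 1-forms to functions, bounded $W^{j,r}(\Omega)\to W^{j+1,r}(\Omega)$ for all $j\in\mathbb Z$ and $1<r<\infty$, such that
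$$Td\xi=\xi-\langle\xi\rangle,\qquad\langle T\alpha\rangle=0.$$
If $T\beta=0$ and $\beta,d\beta\in W^{j-1,r}$, then $\beta\in W^{j,r}$ and
$$\|\beta\|_{W^{j,r}}\le C\|d\beta\|_{W^{j-1,r}}.\tag{13}$$

*Proof.* Cover $\overline\Omega$ by finitely many boxes $Q_i$, and take $\chi_i\in C_c^\infty(Q_i)$ with $\sum\chi_i=1$ on $\overline\Omega$. Let $\mathcal P^i_\ell$ and $\zeta_i$ be as in (T4) on the patch $Q_i\cap\Omega$. Since $\Omega$ is connected, there are $Y_i\in C_c^\infty(\Omega;\mathbb R^n)$ with $\operatorname{div}Y_i=\zeta-\zeta_i$. Put
$$T_i\alpha=\mathcal P_1^i\alpha+\int\alpha(Y_i),\qquad T\alpha=\sum_i\chi_iT_i\alpha-\Big\langle\sum_i\chi_iT_i\alpha\Big\rangle .$$
Then $T_id\xi=\xi-\langle\xi\rangle$, which gives the first assertions. Moreover,
$$\alpha-dT\alpha=\sum_i\chi_i\mathcal P_2^id\alpha-\sum_i(T_i\alpha)\,d\chi_i .$$
For $T\beta=0$, this identity proves $\beta\in W^{j,r}$, and it proves (13) with an extra term $C\|\beta\|_{W^{j-1,r}}$.

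If also $d\beta=0$, iteration shows that $\beta$ is smooth on $\overline\Omega$. By simple connectivity $\beta=d\xi$, and $T\beta=0$ forces $\beta=0$. So $d$ is injective on $\ker T$. Since $W^{j,r}\subset W^{j-1,r}$ is compact, the extra term can be dropped. ∎

**Frames.** We identify $\mathbb R^n$-valued 1-forms with matrix fields. A positive orthonormal coframe of $g$ is a field $\theta$ with $\theta^T\theta=g$ and $\det\theta>0$. For a Euclidean target, $\eta_f^g=\operatorname{dist}(Df\,\theta^{-1},SO(n))$.

By Cartan's lemma, $\alpha\mapsto\alpha\wedge\theta$ is a pointwise isomorphism from $\mathfrak{so}(n)$-valued 1-forms to $\mathbb R^n$-valued 2-forms. Its inverse depends smoothly on $\theta$. The connection and curvature forms are defined by
$$d\theta=-\omega\wedge\theta,\qquad F=d\omega+\omega\wedge\omega.$$
Replacing $\theta$ by $R\theta$, with $R$ a field of rotations, replaces $\omega$ by $\omega^R=R\omega R^{-1}-dR\,R^{-1}$ and $F$ by $RFR^{-1}$.

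Steps 0–4 treat $\kappa=0$, and we write $m=m_0$, $\mathcal R=\mathcal R_0$. It suffices to show that every sequence $g_k$ of admissible metrics has a subsequence along which $m(g_k)\simeq\|\mathcal R(g_k)\|_{H^{-2}}$, with constants independent of $k$.

We may assume $g_k\rightharpoonup g$ in $W^{2,q}$, hence $g_k\to g$ in $C^1(\overline\Omega)$. Then $m(g_k)\to m(g)$, because almost minimizers have gradients bounded in $L^2$. Also $\mathcal R(g_k)\to\mathcal R(g)$ weakly in $L^q$, hence strongly in $H^{-2}$.

### Step 0. Reduction to a flat limit

If $\mathcal R(g)\ne0$, it suffices to show $m(g)>0$. For smooth metrics this is in [LP]. Here is a proof at our regularity.

Suppose $\|\eta^g_{f_j}\|_2\to0$. On a cube $Q\subset\Omega$ of side $r$, freeze $g$ and apply (T1) after a linear change of variables:
$$\min_{Z\in\mathbb R^{n\times n}}\|Df_j-Z\|_{L^2(Q)}\le C\|\eta_{f_j}^g\|_{L^2(Q)}+Cr|Q|^{1/2}.$$
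Summing over fine grids shows that $(Df_j)$ is precompact in $L^2_{\rm loc}$. A limit has the form $Df=Rg^{1/2}$ with $R\in SO(n)$ a.e. The same inequality and Campanato's criterion show that $Df$, and hence $R$, is locally Lipschitz.

Let $\omega$ be the connection form of $g^{1/2}$. The coframe $Rg^{1/2}$ is closed, so $\omega^R=0$, that is, $dR=R\omega$. Then $0=d(R\omega)=RF$, so $g$ is flat.

We may therefore assume from now on that $g$ is flat.

### Step 1. Choice of gauge

We follow the idea of Uhlenbeck's gauge fixing [Uh], replacing the Coulomb condition by $TA=0$.

The connection forms $\omega_k$ of $g_k^{1/2}$ are bounded in $W^{1,q}$ and converge uniformly to a form $\omega$ with $d\omega+\omega\wedge\omega=0$. On a simply connected domain this condition gives a solution $R:\Omega\to SO(n)$ of $dR=R\omega$ [Ma]. The equation shows $R\in W^{2,q}(\Omega)$. After rotating all coframes by $R$, we have $\omega_k\to0$ uniformly, and $\omega_k$ is still bounded in $W^{1,q}$.

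Let $\mathcal X$ be the space of $\mathfrak{so}(n)$-valued $\xi\in W^{1,2q}$ with $\langle\xi\rangle=0$. The map
$$\mathcal X\times L^{2q}\to\mathcal X,\qquad(\xi,\alpha)\mapsto T(\alpha^{\exp\xi})$$
is smooth and vanishes at the origin. Its $\xi$-derivative there is $-Td=-\mathrm{Id}$. By the implicit function theorem there are $R_k=\exp\xi_k$ such that $A_k:=\omega_k^{R_k}$ satisfies
$$TA_k=0,\qquad A_k\to0\ \text{ in }L^{2q}.$$

Let $\theta_k$ be the resulting coframes and $F_k$ their curvature forms. The forms $dA_k=F_k-A_k\wedge A_k$ are bounded in $L^q$. By (13), $A_k$ is bounded in $W^{1,q}$. Thus $A_k\rightharpoonup0$ in $W^{1,q}$ and $A_k\to0$ uniformly.

The identity $dR_k=R_k\omega_k-A_kR_k$ bounds $R_k$ in $W^{2,q}$. So $\theta_k^{\pm1}$ are bounded in $W^{2,q}$, and
$$\|F_k\|_{H^{-2}}\simeq\|\mathcal R(g_k)\|_{H^{-2}}.$$

Put $t_k=\|A_k\|_{H^{-1}}\to0$. We show that $\|F_k\|_{H^{-2}}\simeq t_k\simeq m(g_k)$.

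### Step 2. $\|F_k\|_{H^{-2}}\simeq t_k$

The multiplier property gives $\|A_k\wedge A_k\|_{H^{-1}}\le Ct_k$. Hence $\|F_k\|_{H^{-2}}\le Ct_k$.

For the converse, suppose that $t_k>0$ and $F_k/t_k\to0$ in $H^{-2}$ along a subsequence. Put $B_k=A_k/t_k$. The forms $A_k\wedge B_k$ are bounded in $H^{-1}$, hence precompact in $H^{-2}$. So
$$dB_k=F_k/t_k-A_k\wedge B_k$$
converges in $H^{-2}$ along a further subsequence. By (13), $B_k$ converges strongly in $H^{-1}$.

For each test function $\psi$ we have $\psi A_k\rightharpoonup0$ in $H_0^1$. Therefore $A_k\wedge B_k\to0$ in distributions, and the limit of $dB_k$ is zero. By (13), $B_k\to0$ in $H^{-1}$. This contradicts $\|B_k\|_{H^{-1}}=1$.

### Step 3. $m(g_k)\le Ct_k$

Put $\varphi_k=T\theta_k$ and $\beta_k=\theta_k-d\varphi_k$. Then $T\beta_k=0$ and $d\beta_k=-A_k\wedge\theta_k$. By (13),
$$\|\beta_k\|_2\le Ct_k,\qquad\|\beta_k\|_\infty\le C\|\beta_k\|_{W^{1,q}}\le C\|A_k\|_q\to0.\tag{14}$$
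Since $\eta_{\varphi_k}^{g_k}\le C|\beta_k|$, the bound follows.

### Step 4. $t_k\le Cm(g_k)$

Otherwise, along a subsequence, $t_k>0$ and there are $f_k$ such that $\eta_k:=\eta_{f_k}^{g_k}$ satisfies $\|\eta_k\|_2=o(t_k)$.

The $\varphi_k$ are bounded in $W^{3,q}$, so we may assume $\varphi_k\to\varphi$ in $C^2(\overline\Omega)$, with $\varphi\in W^{3,q}$. By (14), $\theta_k\to D\varphi$ uniformly, so $D\varphi$ is invertible on $\overline\Omega$. Extend $\varphi$ to a $C^2$ map of $\mathbb R^n$. Cover $\overline\Omega$ by finitely many boxes such that $\varphi$ is a diffeomorphism near the closure of each. We work on one of the corresponding patches $V$. Its image $\varphi(V)$ is a Lipschitz domain.

*(a) An $L^2$ bound.* After rotating $f_k$, we may assume that $O=I$ minimizes $\|Df_k-O\,D\varphi_k\|_{L^2(V)}$ over $O\in SO(n)$. Put $v_k=f_k-\varphi_k$, $\mu_k=\|Dv_k\|_{L^2(V)}$, and
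$$Z_k=Df_k\,\theta_k^{-1}-I=(Dv_k-\beta_k)\theta_k^{-1},\qquad\widetilde Z_k=Dv_k(D\varphi)^{-1}.$$
With $o(1)$ uniform in $x$,
$$|Z_k-\widetilde Z_k|\le C|\beta_k|+o(1)|Dv_k|,\tag{15}$$
and hence
$$\operatorname{dist}(I+\widetilde Z_k,SO(n))\le\big(\eta_k+o(1)|Dv_k|\big)+C|\beta_k|.\tag{16}$$

In the variable $y=\varphi(x)$, the field $I+\widetilde Z_k$ is the gradient of $y+v_k(\varphi^{-1}(y))$. By (T1) on $\varphi(V)$, there are rotations $O_k$ with
$$\|Dv_k-(O_k-I)D\varphi\|_2\le Ct_k+o(1)\mu_k .$$
In particular $|O_k-I|\le C(t_k+\mu_k)$. By minimality and the uniform convergence $D\varphi_k\to D\varphi$,
$$\mu_k\le\|Dv_k-(O_k-I)D\varphi_k\|_2\le Ct_k+o(1)\mu_k.$$
Hence $\mu_k+\|Z_k\|_2+\|\widetilde Z_k\|_2\le Ct_k$.

*(b) The symmetric part is negligible.* The bracket in (16) is now $o(t_k)$ in $L^2$. By (14),
$$\|\beta_k\|_4^2\le\|\beta_k\|_\infty\|\beta_k\|_2=o(t_k).$$
By (T2), $\widetilde Z_k$ is the sum of a constant matrix, a field that is $o(t_k)$ in $L^2$, and a field that is $o(t_k^{1/2})$ in $L^4$. The constant is $o(t_k^{1/2})$, because $\|\widetilde Z_k\|_2\le Ct_k$. With (15), this gives
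$$|Z_k|\le a_k+b_k,\qquad a_k,b_k\ge0,\qquad\|a_k\|_2+\|b_k\|_4^2=o(t_k).$$
Since $\min(|Z_k|,|Z_k|^2)\le2a_k+4b_k^2$, inequality (8) yields $\|\operatorname{sym}Z_k\|_{L^2(V)}=o(t_k)$.

*(c) Conclusion.* Let $W_k$ be the skew part of $Z_k$. Then
$$df_k=(I+W_k)\theta_k+o(t_k)\quad\text{in }L^2(V).$$
Apply $d$, and use $d\theta_k=-A_k\wedge\theta_k$ and $\|W_kA_k\|_2\le Ct_k\|A_k\|_\infty=o(t_k)$. We obtain
$$(dW_k-A_k)\wedge\theta_k=o(t_k)\quad\text{in }H^{-1}(V).$$
The inverse in Cartan's lemma has coefficients bounded in $C^1$. So $A_k-dW_k=o(t_k)$ in $H^{-1}(V)$, and therefore $dA_k=o(t_k)$ in $H^{-2}(V)$.

This holds on every patch. A partition of unity gives $\|dA_k\|_{H^{-2}(\Omega)}=o(t_k)$. By (13), $t_k=o(t_k)$, a contradiction. The case $\kappa=0$ is proved.

### Step 5. The sphere

We use the cone construction of [KM, Theorem 4.2]. On $(1,2)\times\Omega$ let $\tilde g=dr^2+r^2g$. Since $q>n+1$, the Euclidean case applies to $\tilde g$.

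The only nonzero curvature components of $\tilde g$ are $r^2\mathcal R_1(g)_{ijkl}$. Testing with product functions, and conversely integrating test functions in $r$, gives
$$\|\mathcal R_0(\tilde g)\|_{H^{-2}}\simeq\|\mathcal R_1(g)\|_{H^{-2}}.$$
For $f:\Omega\to S_1$, the map $\tilde f(r,x)=rf(x)$ satisfies $\eta_{\tilde f}^{\tilde g}\le\eta_f^g$. Hence $m_0(\tilde g)\le Cm_1(g)$, which proves the left inequality.

Constant maps show that $m_1$ is bounded. For the right inequality it therefore suffices to consider sequences with $\mathcal R_1(g_k)\to0$ in $H^{-2}$. Apply Steps 1–3 to a subsequence of $\tilde g_k$, and drop the index $k$.

Put $\nu=\theta(\partial_r)$, a unit vector. On the cone $\nabla(r\partial_r)=\mathrm{Id}$, which reads $d(r\nu)+rA\nu=\theta$. So $z=\varphi-r\nu-\langle\varphi-r\nu\rangle$ satisfies $dz=rA\nu-\beta$. Since $z=Tdz$, we get $\|z\|_2\le Ct$ and $\|z\|_\infty\to0$.

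Define $f=(r\nu+z)/|r\nu+z|$. Using $d(r\nu+z)=\theta-\beta$ and $\theta(T\Omega)\perp\nu$, we find
$$|f-\nu|\le C|z|,\qquad d_xf=r^{-1}\theta|_{T\Omega}+O(|z|+|\beta|).$$
The map $r^{-1}\theta|_{T\Omega}$ is an orientation-preserving isometry from $(T_x\Omega,g)$ onto $T_\nu S_1$. Thus $\eta^g_{f(r,\cdot)}\le C(|z|+|\beta|)$. Choosing $r$ by Fubini's theorem and using Step 2, we conclude that
$$m_1(g_k)\le Ct_k\le C\|\mathcal R_1(g_k)\|_{H^{-2}}.$$

### Step 6. Failure in $C^{1,\alpha}$

Let $g=e^{2\lambda}I$ with $\lambda=a\sin(\ell x_1)$, $a=\ell^{-1-\alpha}$ and $\ell\to\infty$. These metrics are uniformly positive and bounded in $C^{1,\alpha}$. The identity map gives $m_0(g)\le Ca$. On the other hand,
$$R_{1212}=-e^{2\lambda}\lambda''=2e^{2\lambda}(\lambda')^2-\tfrac12(e^{2\lambda}-1)''.$$
Testing against a fixed nonnegative bump function gives $\|\mathcal R_0(g)\|_{H^{-2}}\ge ca^2\ell^2-Ca$. Since $a\ell^2=\ell^{1-\alpha}\to\infty$, the left inequality fails. ∎
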